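\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\p}{\mathsf{p}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\title{Deformation Quantization of Smooth Maps\\ with Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

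\begin{document}
\maketitle

\begin{abstract}
Bordemann, Neumaier, Waldmann and Weiss proved that, for a surjective
submersion $P\to M$ and any star product on $M$, the functions on $P$ deform
into a module, uniquely up to equivalence. We ask the same question for an
arbitrary smooth map. Every star product admits a module deformation whose
$r$-th term has order at most $r$ on $P$ if and only if the map has corank at
most one everywhere. This bound on the order is optimal, and the construction
is compatible with proper group actions. Existence together with uniqueness
holds if and only if the map is a submersion; here the proof uses reduction
to positive characteristic. If the orders are not restricted, the corank
condition is still necessary for generic maps, but not for all maps.
\end{abstract}

\tableofcontents

\section{Introduction}

A smooth map $\p:P\to M$ makes $C^\infty(P)$ a module over $C^\infty(M)$.
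When the product on $M$ is quantized, one would like this module to deform
along with it. The question arises for bundle projections in noncommutative
gauge theory and for inclusions of constraint surfaces in phase space
reduction. In both cases the map has constant rank. In this paper the rank is
allowed to jump.

By a star product we mean an associative $\mathbb{C}[[\lambda]]$-bilinear
product $a\star b=\sum_{r\ge0}\lambda^rC_r(a,b)$ on $C^\infty(M)[[\lambda]]$
with unit $1$, with $C_0(a,b)=ab$, and with bidifferential $C_r$. Its Poisson
tensor $\pi$ is given by
$\pi(\D a,\D b)=\{a,b\}=\frac1\I(C_1(a,b)-C_1(b,a))$. It is called
\emph{natural} if $C_r$ has order at most $r$ in each argument \cite{GR}.
We write $n=\dim M$ and $m=\dim P$, and measure the corank in the target:
\[
  c(u)=n-\operatorname{rank}T_u\p,\qquad c(\p)=\max_{u\in P}c(u).
\]

Let us recall what is known. Bordemann, Neumaier, Waldmann and Weiss
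\cite[Thms.~1.5 and~1.6]{BNWW} showed that the deformed module exists and is
unique for every surjective submersion and, invariantly, for every principal
fibre bundle. Weiss \cite{Weiss} extended this to sections of vector bundles
over $P$. Gl\"o{\ss}ner \cite{Gloessner} obtained existence for
hypersurfaces, see also \cite{BGGHW}, whereas submanifolds of higher
codimension meet obstructions \cite{Bordemann}. The Hochschild cohomology
governing the problem was computed for linear subspaces in \cite{BGGHW} and
for maps onto closed submanifolds by Hurle \cite{Hurle}.\footnote{The formula
in \cite{Hurle} has to be read for submersions onto the submanifold, as
Corollary~\ref{cor:tangent} shows for $z\mapsto z^3$.} Dippell, Esposito,
Schnitzer and Waldmann \cite{DESW} constructed global homotopies for
submanifolds, submersions and principal bundles. We know of no earlier result
on existence or uniqueness for a general class of maps of non-constant rank.
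Two examples indicate what is gained by such maps and where the difficulty
lies.

\begin{example}\label{ex:generic}
Submersions may be absent altogether, for instance if $P$ is compact and
$M=\mathbb{R}^2$. On the other hand, the $1$-jets of corank $c$ form a
submanifold $\Sigma^c\subseteq J^1(P,M)$ of codimension $c(m-n+c)$. By Thom's
transversality theorem \cite[Chap.~II]{GG}, the maps with $c(\p)\le1$ are
therefore open and dense as soon as $m\ge2n-3$. Every map of a surface to a
surface with only Whitney folds and cusps belongs to this class.
\end{example}

\begin{example}\label{ex:cusp}
For $\p=(p^1,p^2):P\to\mathbb{R}^2$ and the Weyl--Moyal product, the first
order in $\lambda$ asks for differential operators with
$[Y_1,p^1]+[Y_2,p^2]=1$. If $T_u\p=0$ at some point, operators of first order
cannot achieve this. Operators of higher order can: for $\p(z)=(z^2,z^3)$ one
has
\[
  \bigl[\tfrac23\partial^3,z^3\bigr]
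  -\bigl[z\partial^3+\tfrac32\partial^2,z^2\bigr]=1 .
\]
Thus obstructions cannot in general be found by evaluating at a singular
point.
\end{example}

We use the definition of \cite{BNWW}, which makes sense for any map, cf.\
\cite{Bordemann,Hurle}, and we keep track of the orders.

\begin{definition}
Let $\p:P\to M$ be smooth and let $\star$ be a star product on $M$.
\begin{enumerate}
\item A \emph{deformation quantization} of $\p$ is a right $\star$-module
structure
\[
  f\bullet a=f\cdot\p^*a+\sum_{r\ge1}\lambda^r\rho_r(f,a)
\]
on $C^\infty(P)[[\lambda]]$ in which each $\rho_r$ is a bidifferential
operator along $\p$ of finite order.
\item Two of them are \emph{equivalent} if they are intertwined by a series
$T=\id+\sum_{r\ge1}\lambda^rT_r$ of differential operators on $P$.
\item We call $\bullet$ \emph{semiclassical} if each $\rho_r$ has order at
most $r$ in $f$, and \emph{natural} if it has order at most $r$ in both
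arguments. It \emph{preserves the fibration} if $1\bullet a=\p^*a$.
\end{enumerate}
\end{definition}

Our main result consists of two characterizations.

\begin{theorem}\label{thm:main}
Let $\p:P\to M$ be any smooth map.
\begin{enumerate}
\item $\p$ has a semiclassical deformation quantization for every star
product on $M$ if and only if $c(\p)\le1$. Unless $\pi$ vanishes on $\p(P)$,
the term $\rho_r$ of any such deformation has order exactly $r$ in $f$.
\item $\p$ has exactly one deformation quantization up to equivalence for
every star product on $M$ if and only if $c(\p)=0$. To force $c(\p)=0$ it
suffices that this holds for a single symplectic star product, or for the
pointwise product.
\item If $c(\p)=1$, then for every star product there are uncountably many
inequivalent semiclassical deformation quantizations.
\end{enumerate}
\end{theorem}

The second theorem contains both main theorems of \cite{BNWW}. It allows
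actions which are not free and which move the base, and it adds the optimal
orders of differentiation.

\begin{theorem}\label{thm:equiv}
Let a Lie group $G$ act on $M$ and properly on $P$. Let $\p$ be equivariant
and $\star$ invariant.
\begin{enumerate}
\item If $c(\p)\le1$, there is an invariant semiclassical deformation
quantization.
\item If $c(\p)=0$, any two invariant deformation quantizations are
equivalent by an invariant $T$. One of them preserves the fibration, and it
can be chosen natural if $\star$ is natural.
\end{enumerate}
\end{theorem}

One may hope to delete the word `semiclassical' from the criterion in
Theorem~\ref{thm:main}(1). This is possible for generic maps and impossible
in general. Recall that $\p$ is \emph{one-generic} if $j^1\p$ is transverse
to every $\Sigma^c$. Such maps are residual in the Whitney topology.

\begin{theorem}\label{thm:anyorder}
Call $\p$ \emph{universally quantizable} if it has a deformation quantization
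for every star product on $M$.
\begin{enumerate}
\item A one-generic map is universally quantizable if and only if
$c(\p)\le1$. For a fixed symplectic star product there is a residual set of
maps in which a deformation quantization exists if and only if $c(\p)\le1$.
\item Suppose that $m\le n$, that $c(\p)\le2$, and that the points of corank
two form a compact set. Then $\p$ is universally quantizable if and only if
it is so modulo $\lambda^2$, if and only if the differential Hochschild
cohomology $\HH^2$ of Section~\ref{sec:prelim} vanishes.
\item For $j\ge1$ the curve $z\mapsto(z^2,z^{2j+1})$ in $\mathbb{R}^2$ is
universally quantizable, although $c(0)=2$. The curve $z\mapsto(z^2,0)$ is
not.
\end{enumerate}
\end{theorem}

Part (2) covers all maps from a compact curve or surface to a surface. By
part (3), no jet of a fixed order at a singular point decides universal
quantizability. For maps with $c(\p)\ge2$ outside the classes in (1) and (2)
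we do not have a criterion for deformations of unrestricted order.

The existence proof follows the strategy of \cite{BNWW}: one localizes the
Hochschild complex and compares it with a Koszul complex. What is added is a
partial contraction of that complex which needs no constant rank, and the
observation that only the antisymmetric part of an obstruction costs an order
of differentiation. The converse to uniqueness needs a different idea, in
view of Example~\ref{ex:cusp}. It rests on Proposition~\ref{prop:key}: if
$[D,h]=1$ for a differential operator $D$ of any order, then the smooth
function $h$ has no critical points.

Section~\ref{sec:prelim} sets up the cochains and the recursion, and
Section~\ref{sec:koszul} proves the vanishing theorem.
Section~\ref{sec:existence} contains the proofs of
Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:equiv}.
Section~\ref{sec:unique} completes the proof of Theorem~\ref{thm:main}, and
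Section~\ref{sec:anyorder} is devoted to Theorem~\ref{thm:anyorder}.

\section{Algebraic Preliminaries}\label{sec:prelim}

Let $\cD=\bigcup_l\cD^l$ be the algebra of differential operators on $P$,
filtered by the order. We write $\hat a=\p^*a$ and identify functions with
multiplication operators. A right $\star$-module is a left module for the
opposite star product, and all our hypotheses are stable under passing to the
opposite. We may therefore work with left modules, that is, with series
$\rho(a)=\hat a+\sum_{r\ge1}\lambda^r\rho_r(a)\in\cD[[\lambda]]$ such that
\[
  \rho(a)\rho(b)=\rho(a\star b).
\]
Being semiclassical means $\rho_r(a)\in\cD^r$. Since $\rho(1)$ is an
invertible idempotent, $\rho_r(1)=0$ for $r\ge1$.

A \emph{$k$-cochain} is a multilinear map $\phi:C^\infty(M)^k\to\cD$ which,
in charts $(W,y)$ of $P$ and $(U,x)$ of $M$ with $\p(W)\subseteq U$, reads
\begin{equation}\label{eq:cochain}
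  \phi(a_1,\dots,a_k)=\sum_{\alpha_1,\dots,\alpha_k\ne0}\ \sum_\beta
  \phi^{\alpha_1\dots\alpha_k\beta}\,
  \widehat{\partial^{\alpha_1}a_1}\cdots\widehat{\partial^{\alpha_k}a_k}\;
  \partial_y^\beta
\end{equation}
with coefficients in $C^\infty(W)$. We require $|\beta|\le l$ and
$|\beta|+\sum|\alpha_i|\le N$ for some $l,N$ independent of the charts, and
then write $\phi\in\HC^k_{l,N}$. The coefficients are unique, because the
jets of the arguments at a point can be prescribed freely. So $\HC^k_{l,N}$
is the space of sections of a vector bundle of finite rank over $P$, and
cochains can be restricted to open subsets of $P$. The Hochschild
differential
\begin{align*}
  (\delta\phi)(a_0,\dots,a_k)&=\hat a_0\,\phi(a_1,\dots,a_k)
  +\sum_{i=1}^k(-1)^i\phi(a_0,\dots,a_{i-1}a_i,\dots,a_k)\\
  &\qquad+(-1)^{k+1}\phi(a_0,\dots,a_{k-1})\circ\hat a_k
\end{align*}
preserves $l$ and $N$ by the Leibniz rule, and
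\begin{equation}\label{eq:linear}
  \delta(\chi\phi)=\chi\,\delta\phi\qquad\text{for }\chi\in C^\infty(P).
\end{equation}
The cohomology of $\bigcup_{l,N}\HC^\bullet_{l,N}$ is denoted by
$\HH^\bullet$. We use the following standard facts, whose proofs are purely
algebraic \cite[Lemmas~2.1 and~2.2]{BNWW}.

\begin{lemma}\label{lem:recursion}
Suppose that $\rho_1,\dots,\rho_{r-1}$ define a module modulo $\lambda^r$.
The condition on $\rho_r$ is $\delta\rho_r=R_r$, where
\begin{equation}\label{eq:R}
  R_r(a,b)=\sum_{s=0}^{r-1}\rho_s(C_{r-s}(a,b))
           -\sum_{s=1}^{r-1}\rho_s(a)\rho_{r-s}(b)
\end{equation}
is a cocycle. If every $1$-cocycle is a coboundary, any two deformation
quantizations are equivalent. The same holds within the $G$-invariant
cochains.
\end{lemma}

The antisymmetric part of the equation $\delta\rho_1=R_1$ is
\begin{equation}\label{eq:first}
  [\hat a,\rho_1(b)]-[\hat b,\rho_1(a)]=\I\,\widehat{\{a,b\}}.
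\end{equation}
To test it we need a supply of star products.

\begin{lemma}\label{lem:supply}
For linearly independent $\xi,\zeta\in T^*_{x_0}M$ there is a star product on
$M$ with $\pi(\xi,\zeta)\neq0$.
\end{lemma}
\begin{proof}
Take a chart onto $\mathbb{R}^n$ in which $x_0=(1,0,\dots,0)$, $\xi=\D x^1$
and $\zeta=\D x^2$. Choose $\psi,\chi\in C_c^\infty(\mathbb{R})$ with
$\psi(1)=1$ and $\chi=1$ near the support of $\psi$. The vector fields
$X=\psi(|x|^2)\sum x^i\partial_i$ and
$Y=\chi(|x|^2)(x^1\partial_2-x^2\partial_1)$ extend by zero to $M$ and
commute. Hence $a\star b=\sum_r\frac{(\I\lambda)^r}{r!}(X^ra)(Y^rb)$ is a star
product. At $x_0$ we have $X=\partial_1$ and $Y=\partial_2$.
\end{proof}

\section{The Koszul Complex of a Smooth Map}\label{sec:koszul}

Fix charts as in \eqref{eq:cochain} and put $p^i=x^i\circ\p$. With the
standard basis $e_i$ of $\mathbb{C}^n$ we define the complex
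\[
  K^k_l=\Lambda^k\mathbb{C}^n\otimes\cD^l(W),\qquad
  d\omega=\sum_ie_i\wedge[p^i,\omega].
\]
Note that $d$ lowers $l$ by one. For a cochain on $W$ let
\[
  \Alt\phi=\sum_{i_1,\dots,i_k}e_{i_1}\wedge\dots\wedge e_{i_k}\otimes
  \phi(x^{i_1},\dots,x^{i_k}).
\]

\begin{lemma}\label{lem:hkr}
For $N\ge l+n$ the map $\Alt:\HC^\bullet_{l,N}(W)\to K^\bullet_l$ is a
quasi-isomorphism.
\end{lemma}
\begin{proof}
The inner terms of $\delta\phi$ are symmetric in two arguments and drop out
of $\Alt\delta\phi$. The two outer terms give $d\Alt\phi$. So $\Alt$ is a
chain map.

Let $\mathcal{C}^\bullet$ be the Hochschild complex of those multidifferential
operators on $\mathbb{R}^n$ which have constant coefficients and vanish on
constants. It is graded by the total order. By the
Hochschild--Kostant--Rosenberg theorem for constant coefficients
\cite[Thm.~XVIII.7.1]{Kassel}, its $k$-th cohomology is concentrated in total
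order $k$, and antisymmetrization identifies it with $\Lambda^k\mathbb{C}^n$.

Now filter both complexes by the order $j\le l$ on $P$. Left and right
multiplication by a function agree on $\cD^j/\cD^{j-1}$. Hence the $j$-th
graded piece of $\Alt$ is the antisymmetrization
\[
  \mathcal{C}^\bullet_{\le N-j}\otimes\cD^j(W)/\cD^{j-1}(W)\longrightarrow
  \Lambda^\bullet\mathbb{C}^n\otimes\cD^j(W)/\cD^{j-1}(W),
\]
with the zero differential on the right. It is a quasi-isomorphism because
$N-j\ge n$. The five lemma finishes the proof.
\end{proof}

Let $u\in P$ and $s=\operatorname{rank}T_u\p$. We can choose $x$, centred at
$\p(u)$, such that $\D p^1,\dots,\D p^s$ are independent at $u$ and
$\D p^\mu(u)=0$ for $\mu>s$. Then there is a chart $y=(w,z)$ centred at $u$
with $w^i=p^i$ for $i\le s$ and $z\in\mathbb{R}^\kappa$, $\kappa=m-s$. We call
such charts \emph{adapted} at $u$. The rank need not be constant on them. Let
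$\cV$ be the algebra of differential operators on $W$ which contain only
derivatives in $z$. An element of $K^\bullet_l$ is \emph{reduced} if it lies
in $\Lambda(e_{s+1},\dots,e_n)\otimes\cV$.

\begin{lemma}\label{lem:reduce}
In adapted charts let $\omega\in K^k_l$ be such that $d\omega$ does not
involve $e_1,\dots,e_s$. Then $\omega-d\beta$ is reduced for some
$\beta\in K^{k-1}_{l+1}$.
\end{lemma}
\begin{proof}
Let $j\le s$, and assume inductively that $\omega$ involves neither $e_i$ nor
$\partial_{w^i}$ for $i<j$. Write $\omega=\omega_0+e_j\wedge\omega_1$ with
$\omega_0,\omega_1$ free of $e_j$, and put all coefficients to the left of
the derivatives. Replacing each $\partial_{w^j}^t$, $t\ge0$, in $\omega_1$ by
$-\partial_{w^j}^{t+1}/(t+1)$ gives $\beta\in K^{k-1}_{l+1}$ with
$[w^j,\beta]=\omega_1$ and $[w^i,\beta]=0$ for $i<j$. So
$\omega'=\omega-d\beta\in K^k_l$ is free of $e_1,\dots,e_j$. For $i\le j$ the
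part of $d\omega'=d\omega$ which contains $e_i$ is $e_i\wedge[w^i,\omega']$.
It vanishes by hypothesis, so $\omega'$ is free of $\partial_{w^i}$. This
completes the induction step.
\end{proof}

\begin{theorem}[Hochschild cohomology of a smooth map]\label{thm:vanish}
For $k>c(\p)$ one has $\HH^k=0$. More precisely, let $l\ge1$ and let $R$ be a
$k$-cocycle with values in $\cD^l$ whose total antisymmetrization has values
in $\cD^{l-1}$. Then $R=\delta\phi$ for a cochain $\phi$ with values in
$\cD^l$. If $G$ acts as in Theorem~\ref{thm:equiv} and $R$ is invariant, then
$\phi$ can be chosen invariant.
\end{theorem}
\begin{proof}
Choose $N\ge l+n$ with $R\in\HC^k_{l,N}$. In charts adapted at a point $u$,
the element $\Alt R\in K^k_{l-1}$ is closed. As $k>c(u)=n-s$, the only
reduced element of degree $k$ is zero. By Lemma~\ref{lem:reduce}, $\Alt R$ is
exact in $K^\bullet_l$. By Lemma~\ref{lem:hkr}, $R|_W$ has a primitive in
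$\HC^{k-1}_{l,N}(W)$. The bounds $l,N$ do not depend on $u$. By
\eqref{eq:linear}, a partition of unity on $P$ glues the local primitives to
a global one, $\phi\in\HC^{k-1}_{l,N}$.

For a proper action there is a smooth $\chi\ge0$ on $P$ with
$\int_Gg\cdot\chi\,\D g=1$, where $\D g$ is a left Haar measure, such that
over each compact subset of $P$ the integrand has compact support in $G$.
Then $\bar\phi=\int_Gg\cdot(\chi\phi)\,\D g$ is an invariant element of
$\HC^{k-1}_{l,N}$. If $R$ is invariant, then
$\delta\bar\phi=\int_G(g\cdot\chi)R\,\D g=R$.
\end{proof}

\section{Deformation Quantization in Corank at Most One}
\label{sec:existence}

In this section we prove Theorem~\ref{thm:main}(1) and
Theorem~\ref{thm:equiv}.

\begin{proposition}\label{prop:extend}
Let $c(\p)\le1$ and $r\ge1$. Every semiclassical deformation modulo
$\lambda^r$ extends to a semiclassical deformation quantization. An invariant
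one has an invariant extension.
\end{proposition}
\begin{proof}
The first sum in \eqref{eq:R} lies in $\cD^{r-1}$ and the second in $\cD^r$.
The antisymmetrization of the second sum is
$\sum_{s=1}^{r-1}[\rho_s(a),\rho_{r-s}(b)]$, which lies in $\cD^{r-1}$. By
Theorem~\ref{thm:vanish} with $k=2$ and $l=r$, the equation
$\delta\rho_r=R_r$ has a solution with values in $\cD^r$, which is invariant
if the data are. Now iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Existence is the case $r=1$ of the proposition. Conversely, let $c(u)\ge2$.
Choose $a,b$ with independent differentials at $\p(u)$ and
$\D\hat a(u)=\D\hat b(u)=0$. If $\rho_1$ has values in $\cD^1$, the left side
of \eqref{eq:first} is a function vanishing at $u$. For the star product of
Lemma~\ref{lem:supply} the right side does not vanish there.

Finally let $\rho$ be semiclassical and $\pi(\p(u))\ne0$. Let $\sigma_r(a)$ be
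the symbol of order $r$ of $\rho_r(a)$ at $u$, a polynomial on $T_u^*P$. The
module identity gives $\sigma_r(ab)=\sum_{s=0}^r\sigma_s(a)\sigma_{r-s}(b)$.
By \eqref{eq:first} there is an $a$ with $\sigma_1(a)\ne0$, and subtracting a
constant we achieve $\sigma_0(a)=0$. Then
$\sigma_r(a^r)=\sigma_1(a)^r\neq0$.
\end{proof}

For submersions it remains to control the order in the other argument.

\begin{lemma}\label{lem:natural}
Let $c(\p)=0$. A semiclassical deformation quantization which preserves the
fibration is natural.
\end{lemma}
\begin{proof}
Given $f\in C^\infty(P)$, we construct $L=\sum\lambda^rL_r$ with $L_0=f$,
$L_r\in\cD^r$ and $L1=f$ which commutes with every $\rho(a)$. Suppose that
$L'=\sum_{s<r}\lambda^sL_s$ commutes with $\rho$ modulo $\lambda^r$. The
coefficient of $\lambda^r$ in $[\rho(a),L']$ is
$\psi(a)=\sum_{s<r}[\rho_{r-s}(a),L_s]\in\cD^{r-1}$. It is a cocycle, since
$[\,\cdot\,,L']$ is a derivation. Theorem~\ref{thm:vanish} with $k=1$ gives
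$L_r\in\cD^r$ with $[\hat a,L_r]=-\psi(a)$. Subtracting the function $L_r1$
from $L_r$ we achieve $L_r1=0$.

Now $\rho(a)f=\rho(a)L1=L\rho(a)1=L\hat a$. Hence $\rho_r(a)f=L_r\hat a$ has
order at most $r$ in $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Part (1) is contained in Proposition~\ref{prop:extend}. Let $c(\p)=0$.
Uniqueness follows from Theorem~\ref{thm:vanish} with $k=1$ and
Lemma~\ref{lem:recursion}.

Suppose that invariant $\rho_1,\dots,\rho_{r-1}$ with $\rho_s(a)1=0$ have been
found. Let $\rho_r$ be an invariant solution of $\delta\rho_r=R_r$ and put
$E(a)=\rho_r(a)1$. In adapted charts
$E(a)=\sum E_\alpha\widehat{\partial^\alpha a}
=\sum E_\alpha\partial_w^\alpha\hat a$. Gluing and averaging the operators
$\sum E_\alpha\partial_w^\alpha$ as in Theorem~\ref{thm:vanish} gives an
invariant $T\in\cD$ with $T\hat a=E(a)$, whose order does not exceed that of
$E$. In particular $T1=0$. Then $\rho_r'(a)=\rho_r(a)+[\hat a,T]$ is an
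invariant solution with $\rho_r'(a)1=0$. By induction the fibration can be
preserved.

If $\star$ is natural, we carry the additional hypothesis
$\rho_s(a)\in\cD^s$ through this induction. By
Proposition~\ref{prop:extend} we may take $\rho_r(a)\in\cD^r$. Applying
$\delta\rho_r=R_r$ to the function $1$ gives
\[
  E(ab)-\hat aE(b)=\rho_r(a)\hat b-\widehat{C_r(a,b)}.
\]
For every $a$ the right side has order at most $r$ in $b$, so $E$ has order
at most $r+1$. Thus $T\in\cD^{r+1}$ and $\rho'_r(a)\in\cD^r$. The resulting
deformation is natural by Lemma~\ref{lem:natural}.
\end{proof}

\section{Uniqueness and Critical Points}\label{sec:unique}

An equivalence may involve operators of any order. To tell two deformations
apart we must show that the phenomenon of Example~\ref{ex:cusp} does not
occur for a single commutator.

\begin{proposition}\label{prop:key}
Let $h$ be a smooth function and $D$ a differential operator such that
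$[D,h]$ is the multiplication by a function $\varphi$. Then $\varphi$
vanishes at every critical point of $h$.
\end{proposition}

For holomorphic data this follows from the fact that only non-singular germs
have Bernstein--Sato polynomial $s+1$, see \cite{BM}. A smooth $h$ need not
have a convergent Taylor series, so we give a direct proof which uses only a
finite jet. Its third step is Higman's freeness criterion \cite{Higman}, and
its last step is a variant of Kunz's characterization of regular rings
\cite{Kunz}.

\begin{proof}
Suppose that $\D h(u)=0$ and $\varphi(u)\ne0$. In a chart
$y=(y_1,\dots,y_m)$ centred at $u$ we replace $D$ by $\varphi^{-1}D$ and $h$
by $h-h(u)$. So $[D,h]=1$, where $D$ has order at most $l$ for some $l\ge1$.
We write $\m$ for the ideal generated by the $y_i$ in each of the rings
below.

\emph{Step 1: reduction to a finite field.} Replace $h$ and the coefficients
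of $D$ by their Taylor polynomials of degree $l^2+l$. The coefficients of
$[D,h]$ are bilinear in those of $D$ and in the derivatives of $h$ of order
at most $l$. Hence now
\begin{equation}\label{eq:approx}
  h\in\m^2,\qquad [D,h]=1+E,
\end{equation}
where $E$ has order at most $l-1$ and polynomial coefficients in $\m^{l^2}$.
The finitely many complex numbers occurring in $h$, $D$ and $E$ generate a
ring of finite type over $\mathbb{Z}$. Its quotient by a maximal ideal is a
finite field $\mathbb{F}$, say of characteristic $q$, and \eqref{eq:approx}
holds over $\mathbb{F}$. The partial derivatives preserve the ideal
$(y_1^q,\dots,y_m^q)$. So $h$, $D$ and $E$ act on the finite-dimensional
space
\[
  V=\mathbb{F}[y]/(y_1^q,\dots,y_m^q),
\]
and $h^q=0$ on $V$.

\emph{Step 2: an invertible operator.} Let $\Delta(X)=[X,h]$, a derivation of
$\operatorname{End}V$. Say that $X$ has weight at least $w$ if
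$X\m^i\subseteq\m^{i+w}$ for all $i$, where $\m^i=V$ for $i\le0$. Weights add
under composition, and operators of positive weight are nilpotent. The
operator $D$ has weight at least $-l$, and $E$ has weight at least
$l(l-1)+1$. For $j\ge2$ the operator $\Delta^jD=\Delta^{j-1}E$ also has weight
at least $l(l-1)+1$, and it vanishes if $j>l$. Thus $\Delta^jD$ has weight at
least $l(j-1)$ for all $j\ge0$, and at least $l(j-1)+1$ for $j\ge2$.

Put $k=q-1$ and consider
\[
  U=\Delta^k(D^k)=\sum_{j_1+\dots+j_k=k}\frac{k!}{j_1!\cdots j_k!}\,
  (\Delta^{j_1}D)\cdots(\Delta^{j_k}D).
\]
In every term $\sum_i l(j_i-1)=0$. Every term other than $k!\,(1+E)^k$ has
some $j_i\ge2$, and so has positive weight. Therefore $U-k!$ has positive
weight. Since $k!\neq0$ in $\mathbb{F}$, the operator $U$ is invertible.

\emph{Step 3: freeness.} In characteristic $q$ one has
\[
  \Delta^{q-1}(X)=\sum_{i=0}^{q-1}h^iXh^{q-1-i},\qquad
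  \Delta^q(X)=[X,h^q]=0 .
\]
So $U$ commutes with $h$ and restricts to a bijection of $\ker h$. For
$v\in\ker h$ we have $Uv=h^{q-1}D^kv$. It follows that
$\ker h\subseteq h^{q-1}V$, which means that all Jordan blocks of $h$ have
size $q$. Hence there are polynomials $b_\nu$ such that the $h^ib_\nu$ with
$0\le i<q$ form a basis of $V$.

\emph{Step 4: regularity.} The ring $\cO=\mathbb{F}[[y]]$ is finite and free
over $\cO_0=\mathbb{F}[[y_1^q,\dots,y_m^q]]$, and $\cO/\m_0\cO=V$ for the
maximal ideal $\m_0$ of $\cO_0$. By Nakayama's lemma the $h^ib_\nu$ form an
$\cO_0$-basis of $\cO$. Thus $t\mapsto h$ makes $\cO$ a free module over the
local ring
\[
  B=\cO_0[t]/(t^q-h^q).
\]
If the target of a flat local homomorphism of Noetherian local rings is
regular, so is its source \cite[Thm.~23.7]{Matsumura}. Hence $B$ is regular.
But $h\in\m^2$ implies $h^q\in\m_0^2$, so that $t^q-h^q\in(\m_0,t)^2$. Then
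$B$ has dimension $m$ and embedding dimension $m+1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:tangent}
Let $X$ be a vector field on $M$. If the cocycle $a\mapsto\widehat{Xa}$ is a
coboundary, then $X(\p(u))$ lies in the (complexified) image of $T_u\p$ for
all $u\in P$. In particular, $\HH^1=0$ if and only if $\p$ is a submersion.
\end{corollary}
\begin{proof}
Let $[T,\hat a]=\widehat{Xa}$ for all $a$. If $\D a$ annihilates the image of
$T_u\p$, then $u$ is a critical point of $\hat a$, and
Proposition~\ref{prop:key} gives $(Xa)(\p(u))=0$. This proves the first claim
and one half of the second. The other half is Theorem~\ref{thm:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
If $T\rho(a)=\tilde\rho(a)T$, then
$\tilde\rho_1(a)-\rho_1(a)=[T_1,\hat a]$. So the first order terms of
equivalent deformations differ by a coboundary.

(2) For submersions, existence and uniqueness are Theorem~\ref{thm:equiv}
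with trivial $G$. Conversely, suppose that $\rho$ is the only deformation
quantization for $\star$ up to equivalence. Let
$S=\id+\lambda X+\cdots$ be an automorphism of $\star$ made of differential
operators. Then $\rho\circ S$ is a deformation quantization with first order
term $\rho_1(a)+\widehat{Xa}$. By Corollary~\ref{cor:tangent}, $X$ lies in the
image of $T_u\p$ for every $u$. For the pointwise product we may take
$S=\exp(\lambda X)$ with arbitrary $X$. For a symplectic star product we take
$S=\exp(\frac1\I[b,\,\cdot\,]_\star)$ with $b\in C^\infty(M)$, and the fields
$X=\{b,\,\cdot\,\}$ span every tangent space. In both cases $c(\p)=0$.

(3) Choose $u$ with $c(u)=1$ and a real vector field $X$ whose value at
$\p(u)$ is not in the image of $T_u\p$. Let $\rho$ be a semiclassical
deformation quantization. For $t\in\mathbb{C}$ the cochain
$a\mapsto\rho_1(a)+t\widehat{Xa}$ defines a semiclassical deformation modulo
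$\lambda^2$, which extends by Proposition~\ref{prop:extend}. By
Corollary~\ref{cor:tangent}, different values of $t$ give inequivalent
extensions.
\end{proof}

\section{Deformations of Arbitrary Order}\label{sec:anyorder}

We now prove Theorem~\ref{thm:anyorder}. Throughout we use charts adapted at
a point $u$. First we remove the submersive directions from
\eqref{eq:first}.

\begin{lemma}\label{lem:vertical}
Suppose that $\delta\rho_1=R_1$ has a solution, and let $s<\mu<\nu\le n$.
Then $[p^\mu,\cV]+[p^\nu,\cV]$ contains a function $\varphi$ with
$\varphi(u)=\I\{x^\mu,x^\nu\}(\p(u))$.
\end{lemma}
\begin{proof}
By \eqref{eq:first} we have $d\Alt\rho_1=\Omega$, where
$\Omega=\I\sum_{i<j}e_i\wedge e_j\otimes\widehat{\{x^i,x^j\}}\in K^2_0$.
Lemma~\ref{lem:reduce} gives $\beta=\sum e_i\otimes\beta_i\in K^1_1$ such that
$\Omega'=\Omega-d\beta\in K^2_0$ is reduced. Let $\varphi$ be the coefficient
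of $e_\mu\wedge e_\nu$ in $\Omega'$. The corresponding coefficient of $d\beta$
is the function $[p^\mu,\beta_\nu]-[p^\nu,\beta_\mu]$. It vanishes at $u$
because $\D p^\mu(u)=\D p^\nu(u)=0$. So $\varphi(u)$ has the stated value.
Applying Lemma~\ref{lem:reduce} to $\Alt\rho_1-\beta$ gives a reduced
$\omega=\sum e_i\otimes\omega_i$ with $d\omega=\Omega'$. Hence
$\varphi=[p^\mu,\omega_\nu]-[p^\nu,\omega_\mu]$.
\end{proof}

Evaluation at $u$ is replaced by the following functional. We write $y+\eta$
for $(w,z+\eta)$, where $\eta\in\mathbb{R}^\kappa$.

\begin{lemma}\label{lem:trace}
For a smooth germ $\gamma:(\mathbb{R}^\kappa,0)\to(W,u)$ and
$Y=\sum Y_\alpha\partial_z^\alpha\in\cV$ put
$\tau(Y)=\sum_\alpha\partial_\eta^\alpha(Y_\alpha\circ\gamma)(0)$. Then
$\tau(\varphi)=\varphi(u)$ for functions. If
$h(\gamma(\eta)+\eta)=h(\gamma(\eta))$ for small $\eta$, then $\tau$ vanishes
on $[h,\cV]$.
\end{lemma}
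\begin{proof}
The first claim is clear. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
  [Y,h]=\sum_\alpha\sum_{0\ne\beta\le\alpha}\binom\alpha\beta
  Y_\alpha\,(\partial_z^\beta h)\,\partial_z^{\alpha-\beta}.
\end{equation}
For smooth $\psi(\eta)$ one has
$\partial^\alpha(\eta^\beta\psi/\beta!)(0)
=\binom\alpha\beta\partial^{\alpha-\beta}\psi(0)$. Together with Taylor's
formula this gives
\[
  \tau([Y,h])=\sum_\alpha\partial_\eta^\alpha\Bigl(Y_\alpha(\gamma(\eta))
  \bigl(h(\gamma(\eta)+\eta)-h(\gamma(\eta))\bigr)\Bigr)\Big|_{\eta=0}=0 .
  \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:coiso}
Let $\p$ be one-generic and suppose that $\delta\rho_1=R_1$ has a solution.
Then for every $u$ the annihilator of the image of $T_u\p$ is isotropic for
$\pi$.
\end{proposition}
\begin{proof}
For $\mu>s$ write $p^\mu(y+\eta)-p^\mu(y)=\sum_jA^\mu_j(y,\eta)\eta_j$, where
\[
  A^\mu_j(y,\eta)=\int_0^1\frac{\partial p^\mu}{\partial z^j}(y+t\eta)\,\D t .
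\]
Near $j^1\p(u)$ the stratum $\Sigma^{c(u)}$ is cut out by the Schur complement
of the upper left $s\times s$ block of the Jacobian. In adapted charts this
Schur complement is $A(y,0)$. So $A(u,0)=0$, and transversality says that
$y\mapsto A(y,0)$ is a submersion at $u$. The implicit function theorem yields
a germ $\gamma$ with $\gamma(0)=u$ and $A(\gamma(\eta),\eta)=0$. Then
Lemma~\ref{lem:trace} applies to all $p^\mu$ with $\mu>s$, and
Lemma~\ref{lem:vertical} gives $\{x^\mu,x^\nu\}(\p(u))=0$ for $\mu,\nu>s$.
\end{proof}

In the other direction, a single identity as in Example~\ref{ex:cusp} can
remove all obstructions. The argument is the one behind Serre's affineness
criterion.

\begin{lemma}\label{lem:two}
Let $\kappa\le2$ and $h,h'\in C^\infty(W)$. If $[h,\cV]+[h',\cV]$ contains
$1$, then it equals $\cV$.
\end{lemma}
\begin{proof}
The hypothesis excludes $\kappa=0$. Let
$\cS=C^\infty(W)[[\eta_1,\dots,\eta_\kappa]]$. Let $\cS'$ be obtained from
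$\cS$ by inverting all the $\eta_i$, and $\cS_j$ by inverting those with
$i\ne j$. The assignment
$\partial_z^\alpha\mapsto\alpha!\,\eta^{-\alpha}/(\eta_1\cdots\eta_\kappa)$
identifies $\cV$ with $\cS'/\sum_j\cS_j$ as a left $C^\infty(W)$-module. By
\eqref{eq:leibniz} it turns $[\,\cdot\,,h]$ into multiplication by
$H=\sum_{\beta\ne0}(\partial_z^\beta h)\,\eta^\beta/\beta!$. Define $H'$ in
the same way. Put $\cL=\cS'/(H,H')$ and let $\cL_j\subseteq\cL$ be the image
of $\cS_j$, a subring. Then
\begin{equation}\label{eq:quotient}
  \cV\big/\bigl([h,\cV]+[h',\cV]\bigr)\cong\cL\Big/\sum\nolimits_j\cL_j,
\end{equation}
and the hypothesis reads $(\eta_1\cdots\eta_\kappa)^{-1}\in\sum_j\cL_j$.

If $\kappa=1$, the ring $\cL_1$ contains $\eta_1^{-1}$ and so equals $\cL$.
If $\kappa=2$, we get $1=a_1+a_2$ with $a_j\in\eta_jL_j$, where
$L_j=\cL_j$. This equation shows that $a_1$ and $a_2$ both lie in
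$\cL_1\cap\cL_2$. Hence for every $t\ge1$
\[
  1=(a_1+a_2)^{2t}\in\eta_1^t\cL_1+\eta_2^t\cL_2 .
\]
So the $\cS$-module $\cL_1+\cL_2$ contains all $(\eta_1\eta_2)^{-t}$, and
therefore equals $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anyorder}]
(1) The condition $c(\p)\le1$ is sufficient by Theorem~\ref{thm:main}. For
one-generic maps it is necessary by Proposition~\ref{prop:coiso} and
Lemma~\ref{lem:supply}.

Now let $\star$ be symplectic. For $c\ge2$ let
$\Sigma^c_0\subseteq\Sigma^c$ consist of the jets whose image has isotropic
annihilator. Taking the annihilator is a submersion from $\Sigma^c$ to the
Grassmann bundle of $c$-planes in $T^*M$. There the isotropic planes form a
submanifold which is empty or has codimension $c(c-1)/2>0$. So the same holds
for $\Sigma_0^c$ in $\Sigma^c$. By Thom's theorem, the maps with $j^1\p$
transverse to all $\Sigma^c$ and all $\Sigma^c_0$ are residual. For such a
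map $(j^1\p)^{-1}(\Sigma_0^c)$ has positive codimension in
$(j^1\p)^{-1}(\Sigma^c)$. If a deformation quantization exists, the two sets
coincide by Proposition~\ref{prop:coiso}. Hence they are empty for all
$c\ge2$.

(2) If $\HH^2=0$, then $\p$ is universally quantizable by
Lemma~\ref{lem:recursion}, and in particular it is so modulo $\lambda^2$.
Assume the latter and let $c(u)=2$, so that $\kappa=m-n+2\le2$. By
Lemmas~\ref{lem:supply} and~\ref{lem:vertical}, the space
$[p^{n-1},\cV]+[p^n,\cV]$ contains a function which does not vanish at $u$.
This space is a left $C^\infty(W)$-module, so after shrinking $W$ it contains
$1$. By Lemma~\ref{lem:two},
\begin{equation}\label{eq:all}
  [p^{n-1},\cV]+[p^n,\cV]=\cV .
\end{equation}
Thus every reduced element $e_{n-1}\wedge e_n\otimes Y$ on $W$ is $d$-exact.

Cover the points of corank two by finitely many such charts, and let $R$ be a
$2$-cocycle with values in $\cD^l$. On each of these charts $\Alt R$ has a
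primitive of some finite order, by Lemma~\ref{lem:reduce} and
\eqref{eq:all}. Near every other point it has a primitive of order at most
$l+1$, by Lemma~\ref{lem:reduce} alone. The orders are therefore uniformly
bounded. Lemma~\ref{lem:hkr} and a partition of unity give a global primitive
of $R$, as in Theorem~\ref{thm:vanish}. So $\HH^2=0$.

(3) Both curves are immersions away from $z=0$, where $s=0$ and $\kappa=1$.
For the first curve $H=\eta(2z+\eta)$ and $H'=(z+\eta)^{2j+1}-z^{2j+1}$. In
$\cL$ we have $z=-\eta/2$, and hence $0=H'=2(\eta/2)^{2j+1}$. Since $\eta$ is
invertible, $\cL=0$. By \eqref{eq:quotient} the identity \eqref{eq:all} holds,
and $\HH^2=0$ follows as in (2).

For the second curve, Lemma~\ref{lem:trace} applies to both components with
$\gamma(\eta)=-\eta/2$. By Lemma~\ref{lem:vertical} there is no deformation
quantization for the Weyl--Moyal product, not even modulo $\lambda^2$.
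\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Bordemann} M.~Bordemann, \emph{(Bi)modules, morphismes et
r\'eduction des star-produits: le cas symplectique, feuilletages et
obstructions}, arXiv:math/0403334.

\bibitem{BGGHW} M.~Bordemann, G.~Ginot, G.~Halbout, H.-C.~Herbig,
S.~Waldmann, \emph{Formalit\'e $G_\infty$ adapt\'ee et
star-repr\'esentations sur des sous-vari\'et\'es co\"{\i}sotropes},
arXiv:math/0504276.

\bibitem{BNWW} M.~Bordemann, N.~Neumaier, S.~Waldmann, S.~Weiss,
\emph{Deformation quantization of surjective submersions and principal fibre
bundles}, J.~reine angew.\ Math.\ 639 (2010), 1--38; arXiv:0711.2965.

\bibitem{BM} J.~Brian\c{c}on, Ph.~Maisonobe, \emph{Caract\'erisation
g\'eom\'etrique de l'existence du polyn\^ome de Bernstein relatif}, in:
Algebraic Geometry and Singularities, Progr.\ Math.\ 134, Birkh\"auser, 1996.

\bibitem{DESW} M.~Dippell, C.~Esposito, J.~Schnitzer, S.~Waldmann,
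\emph{Global homotopies for differential Hochschild cohomologies},
arXiv:2410.15903.

\bibitem{Gloessner} P.~Gl\"o{\ss}ner, \emph{Star product reduction for
coisotropic submanifolds of codimension 1}, arXiv:math/9805049.

\bibitem{GG} M.~Golubitsky, V.~Guillemin, \emph{Stable Mappings and Their
Singularities}, Springer, 1973.

\bibitem{GR} S.~Gutt, J.~Rawnsley, \emph{Natural star products on symplectic
manifolds and quantum moment maps}, Lett.\ Math.\ Phys.\ 66 (2003), 123--139.

\bibitem{Higman} D.~G.~Higman, \emph{Modules with a group of operators}, Duke
Math.\ J.\ 21 (1954), 369--376.

\bibitem{Hurle} B.~Hurle, \emph{Bimodule deformation of fibered manifolds and
the HKR theorem}, arXiv:1806.01131.

\bibitem{Kassel} C.~Kassel, \emph{Quantum Groups}, Springer, 1995.

\bibitem{Kunz} E.~Kunz, \emph{Characterizations of regular local rings of
characteristic $p$}, Amer.\ J.\ Math.\ 91 (1969), 772--784.

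\bibitem{Matsumura} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge
University Press, 1986.

\bibitem{Weiss} S.~Weiss, \emph{Deformation quantization of principal fibre
bundles and classical gauge theories}, thesis, Freiburg, 2009;
arXiv:1003.1028.

\end{thebibliography}
\end{document}
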